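\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\XX{{\mathcal X}}
\def\GG{{\mathcal G}}
\def\AA{{\mathcal A}}
\def\OO{{\mathcal O}}
\def\EE{{\mathbb E}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Cyclicity of random power series]{Cyclicity of Random Power Series\\ in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the Banach spaces in which every non-degenerate random power series is almost surely cyclic for the backward shift. In these spaces, which include $H^2$, the coefficients need not be independent. We decide the question in all spaces $\ell^p_A$ and all Dirichlet-type spaces, and in the latter we find the exact threshold for Gaussian series.
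\end{abstract}

\section{Introduction}\label{sec1}

Random power series resist continuation beyond their disk of convergence. The classical theorems of Steinhaus, Paley--Zygmund and Ryll-Nardzewski to this effect can be found in Kahane's book \cite{K}. Stronger forms were obtained by Breuer and Simon \cite{BS} and by Dostoglou and Valettas \cite{DV}.

The same phenomenon has an operator-theoretic side. Let $Bf=(f-f(0))/z$ be the backward shift, and call $f$ \emph{cyclic} in a given space if the vectors $B^nf$, $n\ge0$, span a dense subspace. By a theorem of Douglas, Shapiro and Shields \cite{DSS}, the cyclic vectors of $H^2$ are the functions that have no pseudocontinuation. Combining this with Aleksandrov's results on gap series \cite{Al}, Abakumov and Poltoratski \cite{AP} proved the following statement for $\XX=H^2$.

\medskip
\noindent\textbf{The dichotomy.} \emph{If $F=\sum X_nz^n$ has independent coefficients and lies in $\XX$ almost surely, then either $F$ is almost surely cyclic in $\XX$, or $F$ almost surely differs from a deterministic series by a polynomial.}
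\medskip

In other spaces pseudocontinuation no longer describes the non-cyclic vectors, see \cite{ARR}. This raises two questions: in which spaces is the dichotomy true, and is independence needed? We answer both.

A Banach space $\XX$ of power series $f=\sum f_nz^n$ will be called \emph{admissible} if the functionals $f\mapsto f_n$ are continuous, the polynomials form a dense subset, and both $B$ and multiplication by $z$ are bounded. We identify $\phi\in\XX^*$ with the series $\sum\phi_nz^n$, $\phi_n=\la z^n,\phi\ra$, the pairing being bilinear. An \emph{invariant subspace} of $\XX^*$ is a weak$^*$ closed subspace $M$ with $zM\subset M$. Its \emph{index} is $\dim M/zM$. For a random series $F=\sum X_nz^n$ with an arbitrary joint distribution of coefficients, put
\begin{equation}\label{eps}
\epsilon_n=1-\max_{\zeta\in\mathbb C}P(X_n=\zeta\mid X_{n+1},X_{n+2},\dots),
\end{equation}
using a regular conditional distribution. For independent $X_n$ these are the constants introduced in \cite{AP}. In that case, by the Borel--Cantelli lemmas, the second alternative of the dichotomy holds exactly when $\sum\epsilon_n<\infty$.

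\begin{theorem}\label{t1}
For an admissible space $\XX$ the following are equivalent:

(a) the dichotomy holds in $\XX$;

(b) every non-zero invariant subspace of $\XX^*$ has index one;

(c) every random series in $\XX$, with independent coefficients or not, is almost surely cyclic on the event $\{\sum\epsilon_n=\infty\}$.

\noindent If they fail, there are $a\in\XX$ and $\delta_n>0$ such that every series $f$ with $|f_n-a_n|\le\delta_n$ for all $n$ is a non-cyclic vector of $\XX$.
\end{theorem}

\begin{remark}
In $H^2$ condition (b) is a consequence of Beurling's theorem, so (c) contains the cyclicity theorem of \cite{AP}. It also applies, for example, to $X_n=a_nY_n$, where $a_n\ne0$ and $(Y_n)$ is any ergodic stationary sequence in which $Y_0$ is not a function of $Y_1,Y_2,\dots$. The conditioning in \eqref{eps} cannot be omitted, as the series $\xi/(2-z)$ with Gaussian $\xi$ shows.
\end{remark}

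Let $\ell^p_A$ and $c_0$ be the spaces of series whose coefficients lie in the corresponding sequence spaces. For real $\beta$ let $D_\beta$ be the space with the norm $(\sum(n+1)^\beta|f_n|^2)^{1/2}$. Thus $D_{-1}$, $D_0$ and $D_1$ are the Bergman, Hardy and Dirichlet spaces.

\begin{theorem}\label{t2}
(i) The dichotomy holds in $c_0$ and in $H^p$, $1<p<\infty$.

(ii) It holds in $D_\beta$ if and only if $\beta\le0$.

(iii) It holds in $\ell^p_A$, $1\le p<\infty$, if and only if $p=2$.

(iv) If only symmetric coefficients are allowed, it holds in $D_\beta$ if and only if $\beta\le0$, and in $\ell^p_A$, $1\le p<\infty$, if and only if $p\ge2$.
\end{theorem}

In $D_\beta$, $\beta>0$, the dichotomy fails already for the most familiar random series, and there is a sharp transition.

\begin{theorem}\label{t3}
Let $G=\sum(n+1)^{-\alpha}\xi_nz^n$, where the $\xi_n$ are independent standard complex Gaussian variables, and let $\beta<2\alpha-1$, so that $G\in D_\beta$ almost surely. Then $G$ is almost surely cyclic in $D_\beta$ if $\beta\le\alpha-\frac12$, and almost surely non-cyclic if $\beta>\alpha-\frac12$.
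\end{theorem}

For instance, $G$ lies in the Dirichlet space for $\alpha>1$, but is cyclic there only for $\alpha\ge3/2$.

Theorem \ref{t1} is proved in Section \ref{sec2}, without pseudocontinuations or gap series. That the index influences the behavior of the backward shift is known from the work of Richter \cite{R} and of Aleman, Richter and Ross \cite{ARR}.

Section \ref{sec3} deals with $\ell^p_A$. For $p>2$ we need an invariant subspace of index greater than one in $\ell^q_A$, $1<q<2$, and we construct subspaces of every index. For $q>2$ this was done by Abakumov and Borichev \cite{AB}, and for Bergman spaces by Apostol, Bercovici, Foias and Pearcy \cite{ABFP}. The recent preprint \cite{ACP} of Abakumov, Chalendar and Poltoratski is closely related: it obtains invariant subspaces of $\ell^q_A$ with trivial intersections from zero sets whose union is a set of uniqueness. We do not use it, and we claim no priority over it for our auxiliary theorem on the index.

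Section \ref{sec4} contains the proof of Theorem \ref{t3} and completes that of Theorem \ref{t2}.

\section{Cyclicity and the index}\label{sec2}

Let $\XX$ be admissible. Passing to adjoints, we see that $B$ and multiplication by $z$ act weak$^*$ continuously on $\XX^*$. For $f\in\XX$ and $\phi\in\XX^*$ let $E_n(f)$ be the closed span of $\{B^kf:k\ge n\}$, and put
$$f\star\phi=\sum_{n\ge0}\la B^nf,\phi\ra z^n .$$
Then $f\star(z\phi)=B(f\star\phi)$, and $f$ is non-cyclic exactly when $f\star\phi=0$ for some $\phi\ne0$.

Since $\XX$ is separable and the coefficient functionals separate its points, they generate its Borel $\sigma$-algebra. The function $\dist(g,E_n(f))$ of the pair $(f,g)$ is upper semicontinuous. These two facts make all the events in this section measurable.

Call $f$ \emph{minimal} if its orbit is a minimal system, that is, if there are $\psi^{(n)}\in\XX^*$ with
\begin{equation}\label{min}
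f\star\psi^{(n)}=z^n,\qquad n\ge0 .
\end{equation}
It suffices that $f\star\psi$ can be made a polynomial of any prescribed exact degree. So, by the Hahn--Banach theorem, $f$ is minimal if and only if $B^nf\notin E_{n+1}(f)$ for all $n$. A minimal vector is non-cyclic, because $f\star(z\psi^{(0)})=0$.

Theorem \ref{t1} will be deduced from a statement valid in every admissible space.

\begin{theorem}\label{t4}
Let $F$ be any random series in $\XX$. Almost surely on the event $\{\sum\epsilon_n=\infty\}$, $F$ is either cyclic or minimal.
\end{theorem}

We begin with two deterministic lemmas.

\begin{lemma}\label{l1}
A vector $f$ is cyclic if and only if $1\in E_n(f)$ for all $n$.
\end{lemma}

\begin{proof}
If $f$ is cyclic, then $E_n(f)\supset B^n\XX=\XX$. Otherwise $f\star\phi=0$ for some $\phi=z^m\psi$ with $\psi_0\ne0$. The functional $\psi=B^m\phi$ annihilates $E_m(f)$ but not $1$.
\end{proof}

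The spaces $E_n(f)$ decrease, so cyclicity is a tail property of the coefficients. For independent coefficients it obeys the zero-one law.

\begin{lemma}\label{l2}
The space $\XX$ contains a minimal vector if and only if $\XX^*$ has an invariant subspace of index at least two.
\end{lemma}

\begin{proof}
Let $f$ be minimal and $M_n=E_n(f)^\perp$. By Lemma \ref{l1} there is $n\ge1$ such that some element of $M_{n-1}$ does not vanish at the origin. Then $zM_n\subsetneq M_{n-1}\subsetneq M_n$, so $M_n$ has index at least two.

Conversely, let $M$ have index at least two. Dividing $M$ by a power of $z$, we may assume that it contains some $\phi$ with $\phi_0=1$. The elements of $M$ that vanish at the origin form a hyperplane in $M$, which is strictly larger than $zM$. Hence there is $\psi\in\XX^*\setminus M$ with $z\psi\in M$. Since $M$ is weak$^*$ closed, there is $f\in\XX$ annihilated by $M$ with $\la f,\psi\ra=1$. Thus $f\star\phi=0$ and $f\star\psi=1$.

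Suppose that $f\star\chi$ is a polynomial of exact degree $n$, and put $\chi'=B(\chi-\chi_0\phi)$. Then $z\chi'=\chi-\chi_0\phi$, so $B(f\star\chi')=f\star\chi$, and $f\star\chi'$ has exact degree $n+1$. By induction $f$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Consider the Borel set
$$\Gamma=\{f\in\XX:\ f\in E_1(f),\ 1\notin E_1(f)\}.$$
Given $g\in\XX$, there is at most one $\zeta\in\mathbb C$ with $\zeta+zg\in\Gamma$. Indeed, $E_1(\zeta+zg)=E_0(g)$ for every $\zeta$, so two such values would put a non-zero constant in $E_0(g)$.

Let $\GG_n=\sigma(X_n,X_{n+1},\dots)$ and $A_n=\{B^nF\notin\Gamma\}\in\GG_n$. Since $B^nF=X_n+zB^{n+1}F$, we get $P(A_n\mid\GG_{n+1})\ge\epsilon_n$. Let $C_n\in\GG_{n+1}$ be the event that no $A_k$ with $k>n$ occurs. The events $A_n\cap C_n$ are pairwise disjoint, whence
\begin{equation}\label{bc}
\EE\sum_n\epsilon_n\mathbf 1_{C_n}\le\sum_nP(A_n\cap C_n)\le1 .
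\end{equation}

Suppose that $F$ is neither cyclic nor minimal. By Lemma \ref{l1}, $1\notin E_{n+1}(F)$ for large $n$. Also $B^dF\in E_{d+1}(F)$ for some $d$, and applying $B^{n-d}$ gives $B^nF\in E_{n+1}(F)$ for all $n\ge d$. So $C_n$ occurs for all large $n$. By \eqref{bc}, $\sum\epsilon_n<\infty$ almost surely in this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A non-zero invariant subspace $M$ differs from $zM$, so its index is at least one. Hence (b) implies (c) by Lemma \ref{l2} and Theorem \ref{t4}. The comment after \eqref{eps} shows that (c) implies (a).

Suppose that (b) fails. Take a minimal vector $a$, with functionals $\psi^{(n)}$ as in \eqref{min}. We use the classical Krein--Milman--Rutman perturbation argument. Choose $\delta_k>0$ with
$$\sum_k\delta_k\sum_{n\le k}\|z^{k-n}\|\,\|\psi^{(n)}\|<1 .$$
If $|y_k|\le\delta_k$ for all $k$, then $y\in\XX$ and $\sum_n\|B^ny\|\,\|\psi^{(n)}\|<1$. Therefore
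$$g\mapsto g+\sum_n\la g,\psi^{(n)}\ra B^ny$$
is an isomorphism of $\XX$ onto itself. It sends $B^na$ to $B^n(a+y)$ for every $n$, so $a+y$ is non-cyclic. Taking $X_n=a_n\pm\delta_n$ with independent fair signs, we see that (a) fails.
\end{proof}

\begin{corollary}\label{c1}
Conditions (a)--(c) hold in $c_0$, in $H^p$ for $1<p<\infty$, and in $D_\beta$ for $\beta\le0$.
\end{corollary}

\begin{proof}
Up to equivalent norms the duals are $\ell^1_A$, $H^{p/(p-1)}$ and $D_{-\beta}$. In each of them every non-zero invariant subspace contains a non-zero multiplier. For $\ell^1_A$ this is trivial, and for the Hardy spaces it is Beurling's theorem. The space $D_{-\beta}$ has a complete Pick kernel, because the sequence $(n+1)^\beta$ is log-convex. By the theorem of McCullough and Trent \cite{MT}, its invariant subspaces are therefore generated by multipliers.

Suppose that $f$ is minimal, and take a multiplier $\phi\ne0$ in $E_0(f)^\perp$. Let $\psi=\psi^{(n)}$, and let $\sigma_N$ denote the Fej\'er means. Rotations act isometrically, so the multiplier norms of $\sigma_N\phi$ are bounded. As polynomials are dense in the dual, both $\phi\,\sigma_N\psi$ and $\psi\,\sigma_N\phi$ converge to $\phi\psi$ in norm. But
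$$\la f,\phi\,\sigma_N\psi\ra=0,\qquad \la f,\psi\,\sigma_N\phi\ra=(\sigma_N\phi)_n\to\phi_n .$$
Hence $\phi_n=0$ for every $n$, a contradiction. Now apply Lemma \ref{l2}.
\end{proof}

\section{Random series in $\ell^p_A$}\label{sec3}

In this section $1/p+1/q=1$, and $\|\cdot\|_r$ is the $\ell^r$ norm of the coefficients. We first treat symmetric coefficients, and then the general case.

\begin{theorem}\label{t5}
Let $2\le p<\infty$. A series with independent symmetric coefficients that lies in $\ell^p_A$ almost surely is almost surely either cyclic or a polynomial.
\end{theorem}

The proof combines the divergent series used for lacunary functions in \cite{DSS} with an extremal problem of the kind studied in \cite{CMR}. We need the following Pythagorean inequality, see \cite{CMR}: if $1<q\le2$ and $\|\phi+t\psi\|_q\ge\|\phi\|_q$ for all $t\in\mathbb C$, then
\begin{equation}\label{pyth}
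\|\phi+\psi\|_q^2\ge\|\phi\|_q^2+(q-1)\|\psi\|_q^2 .
\end{equation}

\begin{proof}
By symmetry and Fubini's theorem it is enough to consider $F=\sum r_na_nz^n$, where the $r_n$ are independent fair signs and $a\in\ell^p_A$ is not a polynomial. Put $R_n=\|B^na\|_p$ and $t_n=|a_n|^2/R_n^2\le1$. Since $0<R_n\to0$,
$$\sum t_n\ge\sum|a_n|^p/R_n^p=\sum(1-R_{n+1}^p/R_n^p)=\infty .$$
Define
$$m_n=\inf\{\|\phi\|_q^2:\ \phi_0=1,\ \phi\perp E_n(F)\}=\dist(1,E_n(F))^{-2}\in[1,\infty].$$
This is a measurable function of $r_n,r_{n+1},\dots$, and $m_n\ge m_{n+1}$. We claim that, whatever the signs $r_{n+1},r_{n+2},\dots$ are, at least one value of $r_n$ gives
\begin{equation}\label{gain}
m_n\ge m_{n+1}+(q-1)t_n .
\end{equation}

We may assume that $m_{n+1}<\infty$. Let $\phi$ be extremal for $m_{n+1}$. Then $\la B^nF,\phi\ra=r_na_n+Y$, where $Y$ does not depend on $r_n$, so one value of $r_n$ gives $|\la B^nF,\phi\ra|\ge|a_n|$. For this value, every $\phi'$ competing for $m_n$ satisfies
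$$|a_n|\le|\la B^nF,\phi-\phi'\ra|\le R_n\|\phi-\phi'\|_q .$$
All the functionals $\phi+t(\phi'-\phi)$ compete for $m_{n+1}$. So \eqref{pyth} applies with $\psi=\phi'-\phi$ and yields \eqref{gain}.

Let $s_n$ be a value of $r_n$ giving \eqref{gain}, with $s_n=1$ if both do. It is a measurable function of the later signs. Hence the events $\{r_n=s_n\}$ are independent and have probability $1/2$, and $\sum t_n\mathbf 1_{\{r_n=s_n\}}=\infty$ almost surely. Summing \eqref{gain} shows that almost surely $m_N=\infty$ for all $N$. By Lemma \ref{l1}, $F$ is cyclic.
\end{proof}

For polynomials we have $f\star\phi=P_+(f\check\phi)$, where $\check\phi(z)=\phi(1/z)$ and $P_+$ deletes the negative powers. Both constructions below use the exponents
\begin{equation}\label{N}
N_i=3^iL,\qquad 1\le i\le K,
\end{equation}
with positive integers $K$ and $L$. All the sums $\sum\eta_iN_i$ with $\eta_i\in\{-1,0,1\}$ are distinct.

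The next theorem is in the spirit of the lacunary constructions of \cite{Ab,AB}. We need one example that works for all choices of signs.

\begin{theorem}\label{t6}
Let $1\le p<2$. There is $a\in\ell^p_A$, not a polynomial, such that $f=\sum s_na_nz^n$ is non-cyclic whenever $|s_n|=1$ for all $n$.
\end{theorem}

\begin{proof}
We construct partial sums $a^{(j)}$ of $a$ and integers $d_j\ge\deg a^{(j)}$, neither depending on $(s_n)$. Let $f^{(j)}$ be the corresponding partial sum of $f$. We also construct polynomials $\phi^{(j)}$, depending on $(s_n)$, of degree at most $d_j$, such that $\phi^{(j)}(0)=1$,
$$\|\phi^{(j+1)}-\phi^{(j)}\|_q\le2^{-j},\qquad\|f^{(j)}\star\phi^{(j)}\|_q\le4^{-j}.$$
Start with $a^{(0)}=0$, $\phi^{(0)}=1$ and $d_0=0$.

At step $j$ let $e=f^{(j)}\star\phi^{(j)}$, take $L=d_j+1$ in \eqref{N}, and put $d_{j+1}=N_K$ and
$$a^{(j+1)}=a^{(j)}+2^{-j}K^{-1/p}\sum_iz^{N_i},\qquad
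\psi=-2^jK^{-1/q}\,\check e\sum_i\bar s_{N_i}z^{N_i}.$$
The polynomial $\psi$ vanishes at the origin to order greater than $d_j$, so $f^{(j)}\star\psi=0$. Also $\|\psi\|_q=2^j\|e\|_q\le2^{-j}$. With $\phi^{(j+1)}=\phi^{(j)}+\psi$ and $y=f^{(j+1)}-f^{(j)}$ we obtain
$$f^{(j+1)}\star\phi^{(j+1)}=y\star\phi^{(j)}-P_+\Big(\frac eK\sum_{i\ne l}s_{N_i}\bar s_{N_l}z^{N_i-N_l}\Big).$$
The $\ell^q$ norm of the right side is at most
$$K^{1/q-1/p}\|\phi^{(j)}\|_1+K^{2/q-1}\|e\|_1\le3L\,(K^{1/q-1/p}+K^{2/q-1}).$$
Since $p<2<q$, we can make this less than $4^{-j-1}$ by a choice of $K$ that does not depend on $(s_n)$.

In the limit $a\in\ell^p_A$, and $\phi=\lim\phi^{(j)}$ satisfies $\phi_0=1$ and $f\star\phi=0$.
\end{proof}

For $p>2$ a counterexample cannot be symmetric. It will come from Theorem \ref{t1} and the following result.

\begin{theorem}\label{t7}
For $1<q<2$, the space $\ell^q_A$ has invariant subspaces of every index $\kappa=1,2,\dots,\infty$.
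\end{theorem}

We follow the approximate factorization scheme of \cite{ABFP}. For a polynomial $e$ let
$$\|e\|_*=\inf\sum_i\|f^{(i)}\|_p\|\phi^{(i)}\|_q ,$$
the infimum being taken over finite representations $e=\sum f^{(i)}\star\phi^{(i)}$ by polynomials. Clearly $\|e\|_\infty\le\|e\|_*\le\|e\|_p$ and $\|Be\|_*\le\|e\|_*$. Also $\|ze\|_*\le2\|e\|_*$, because $(zf)\star\phi-z(f\star\phi)$ is a constant of modulus at most $\|f\|_p\|\phi\|_q$. Thus for each Laurent polynomial $g$
\begin{equation}\label{mod}
\|P_+(ge)\|_*\le C_g\|e\|_* .
\end{equation}

The proof rests on two lemmas. The first says that a long lacunary sum of unit $\ell^p$ norm is small in the new norm. This is the essential point, and it is false for $p=2$.

\begin{lemma}\label{l3}
Let $2<p<\infty$, fix $L$ in \eqref{N}, and put $u=K^{-1/p}\sum_iz^{N_i}$. Then $\|u\|_*\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. For $I\subset\{1,\dots,K\}$ write $N_I=\sum_{i\in I}N_i$, and let
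$$U=\sum_{|I|=k+1}z^{N_I},\qquad V=\sum_{|J|=k}z^{N_J}.$$
Let $W_r$ be the sum of $z^{N_I-N_J}$ over all disjoint $I,J$ with $|I|=r+1$ and $|J|=r$. It consists of at most $K^{2r+1}$ distinct monomials, and $W_0=K^{1/p}u$. Grouping the terms of $U\check V$ according to $I\setminus J$ and $J\setminus I$ gives
$$U\check V=\sum_{r=0}^k\binom{K-2r-1}{k-r}W_r .$$
Apply $P_+$ and divide by $c=K^{1/p}\binom{K-1}k$. The term with $r=0$ becomes $u$. A term with $r\ge1$ has $\ell^p$ norm
$$O(K^{-1/p-r+(2r+1)/p})=O(K^{r(2/p-1)})=o(1).$$
Therefore
\begin{align*}
\|u\|_*&\le c^{-1}\|U\|_p\|V\|_q+o(1)\\
&=c^{-1}\binom K{k+1}^{1/p}\binom Kk^{1/q}+o(1)=(k+1)^{-1/p}+o(1).
\end{align*}
Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l4}
Let $2<p<\infty$, let $e$ be a polynomial, $\Pi$ a finite set of polynomials, and $\eta>0$. There are polynomials $y,\psi$ such that
$$\|y\|_p^p=\|\psi\|_q^q\le\|e\|_*+\eta,\qquad\|e-y\star\psi\|_*\le\eta,$$
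and, for each $g\in\Pi$, $\|y\star g\|_*\le\eta$ and both $y$ and $\psi$ vanish at the origin to order greater than $\deg g$. In particular $g\star\psi=0$.
\end{lemma}

\begin{proof}
First let $e=f\star\phi$, scaled so that $\|f\|_p^p=\|\phi\|_q^q=\lambda$, where $\lambda=\|f\|_p\|\phi\|_q$. In \eqref{N} take $L$ larger than the degrees of $f$, $\phi$ and all $g\in\Pi$. Put
$$y=fu,\qquad\psi=K^{-1/q}\phi\sum_iz^{N_i},$$
with $u$ as in Lemma \ref{l3}. Then $\|y\|_p^p=\|\psi\|_q^q=\lambda$ and
$$\|y\star\psi-e\|_*\le\Big\|\frac{f\check\phi}K\sum_{i\ne l}z^{N_i-N_l}\Big\|_p\le\|f\|_1\|\phi\|_1K^{2/p-1}.$$
By \eqref{mod}, $\|y\star g\|_*\le C_{f\check g}\|u\|_*$. Both bounds tend to zero as $K\to\infty$.

In general, write $e=\sum_{i=1}^rf^{(i)}\star\phi^{(i)}$ so that the corresponding numbers $\lambda_i$ have sum at most $\|e\|_*+\eta$. Apply the first part to the terms in turn, with tolerance $\eta/r^2$, each time adding to $\Pi$ the polynomials $y^{(i)},\psi^{(i)}$ found before. Then $y^{(i)}\star\psi^{(l)}=0$ for $i<l$, and $\|y^{(i)}\star\psi^{(l)}\|_*\le\eta/r^2$ for $i>l$. The $y^{(i)}$ have disjoint spectra, and so do the $\psi^{(i)}$. Hence $y=\sum y^{(i)}$ and $\psi=\sum\psi^{(i)}$ have the required properties.
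\end{proof}

\begin{proof}[Proof of Theorem \ref{t7}]
We construct $f^{(i)}\in\ell^p_A$ and $\phi^{(j)}\in\ell^q_A$ with
\begin{equation}\label{bi}
f^{(i)}\star\phi^{(j)}=\delta_{ij},\qquad i,j\ge1,
\end{equation}
the right side being a constant function. Start with all of them equal to zero, and let $e_{ij}=\delta_{ij}-f^{(i)}\star\phi^{(j)}$ denote the current errors. Fix a sequence $(i_s,j_s)$, $s\ge1$, in which every pair appears infinitely often.

At step $s$ apply Lemma \ref{l4} with $e=e_{i_sj_s}$, with $\eta=2^{-s}$, and with $\Pi$ consisting of the non-zero polynomials among the current $f^{(i)}$ and $\phi^{(j)}$. Add $y$ to $f^{(i_s)}$ and $\psi$ to $\phi^{(j_s)}$, and write $\lambda_s=\|y\|_p^p=\|\psi\|_q^q$. After this step $\|e_{i_sj_s}\|_*\le2\cdot2^{-s}$. At most $s-1$ other errors change, each by at most $2^{-s}$ in the norm $\|\cdot\|_*$.

Let $\Theta$ be the sum of $\|e_{ij}\|_*$ over one fixed row or column. Initially $\Theta=1$. Step $s$ increases $\Theta$ by at most $(s+2)2^{-s}$. If $(i_s,j_s)$ lies in this row or column, the increase is at most $(s+2)2^{-s}-\lambda_s$. As $\Theta\ge0$, the sum of $\lambda_s$ over these steps is finite. The increments of each polynomial have disjoint spectra, so $f^{(i)}$ converges in $\ell^p_A$ and $\phi^{(j)}$ in $\ell^q_A$. The limits satisfy \eqref{bi}, because $\|\cdot\|_\infty\le\|\cdot\|_*$.

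Let $M$ be the invariant subspace generated by the $\phi^{(j)}$ with $j<\kappa+1$. By \eqref{bi}, each $f^{(i)}$ annihilates $zM$, and $\la f^{(i)},\phi^{(j)}\ra=\delta_{ij}$. So the generators are linearly independent modulo $zM$. If $\kappa$ is finite they also span $M/zM$, since $zM$ is closed. Thus $M$ has index $\kappa$.
\end{proof}

\section{Gaussian series in Dirichlet-type spaces}\label{sec4}

The two halves of Theorem \ref{t3} are proved by different methods. For cyclicity we rule out minimality and use Theorem \ref{t4}. For non-cyclicity we use the M\"obius covariance of Hankel forms \cite{JP} and of hyperbolic Gaussian analytic functions \cite{HKPV}. We then compare the dimensions of two Bergman spaces by the mass transport principle \cite{BSc}. A related use of von Neumann dimension, for Bergman zero sets, appears in the work of Jones \cite{J}.

\begin{proof}[Proof of Theorem \ref{t3}: the case $\beta\le\alpha-\frac12$]
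By Corollary \ref{c1} we may assume that $\beta>0$. Let $I_l=\{k:2^l\le k+1<2^{l+1}\}$ and $Q_l=\sum_{n\in I_l\cup I_{l+1}}G_nz^n$. The Salem--Zygmund estimate \cite[Ch.~6]{K} says that a Gaussian polynomial $\sum_{n\le N}c_n\xi_nz^n$ is bounded on the unit circle by $C(\log N\sum|c_n|^2)^{1/2}$, except with probability $O(N^{-2})$. By the Borel--Cantelli lemma, almost surely there is $C$ such that for all $l$
\begin{equation}\label{sz}
\max_{|z|=1}|Q_l(z)|\le C\sqrt{l+1}\,2^{l(1/2-\alpha)}\le C\sqrt{l+1}\,2^{-l\beta}.
\end{equation}
By Theorem \ref{t4} it suffices to show that \eqref{sz} prevents $G$ from being minimal.

Suppose that \eqref{min} holds for $G$. Put $\phi=z\psi^{(0)}$, choose $n$ with $\phi_n\ne0$, and let $\psi=\psi^{(n)}$. For $N=2^m-1>n$,
\begin{align*}
\phi_n&=\sum_{j<N}\big(\phi_j(G\star\psi)_j-\psi_j(G\star\phi)_j\big)\\
&=\sum_{j<N\le k}G_{j+k}(\phi_j\psi_k-\psi_j\phi_k),
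\end{align*}
because the terms with $j,k<N$ cancel. If $j\in I_i$, $k\in I_l$ and $i<l$, then $j+k\in I_l\cup I_{l+1}$. So the $\ell^2$ operator norm of the block $(G_{j+k})_{j\in I_i,\,k\in I_l}$ is at most the left side of \eqref{sz}. The numbers
$$b_l=2^{-l\beta/2}\Big(\sum_{k\in I_l}(|\phi_k|^2+|\psi_k|^2)\Big)^{1/2}$$
are square summable, since $\phi,\psi\in D_{-\beta}$. We obtain
$$|\phi_n|\le2C\sum_{i<m\le l}\sqrt{l+1}\,2^{-(l-i)\beta/2}b_ib_l .$$
Divide by $\sqrt m$ and sum over all large $m$. The left side gives a divergent series. Since $(l+1)/m\le l-i+1$, the right side gives at most
$$2C\sum_{i<l}(l-i+1)^{3/2}2^{-(l-i)\beta/2}b_ib_l<\infty,$$
a contradiction.
\end{proof}

We now prepare for the other case. For $s>0$ let $\AA_s$ be the Bergman space in the unit disk $\mathbb D$ with the norm
$$\|h\|_{\AA_s}^2=\frac s\pi\int_{\mathbb D}|h(w)|^2(1-|w|^2)^{s-1}\,dA(w).$$
Here $\|z^n\|_{\AA_s}^2=\Gamma(s+1)(n+1)^{-s}(1+O(1/n))$. Hence $\AA_s^*=D_s$, and from now on $D_s$ carries the equivalent norm dual to that of $\AA_s$.

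For $w\in\mathbb D$ put
$$k_{s,w}(z)=\frac{(1-|w|^2)^{(s+1)/2}}{(1-\bar wz)^{s+1}},\qquad
U_{s,w}h(z)=k_{s,w}(z)\,h\Big(\frac{w-z}{1-\bar wz}\Big).$$
The operator $U_{s,w}$ is a unitary involution of $\AA_s$ that interchanges $1$ and the normalized reproducing kernel $k_{s,w}$. It preserves the set $\OO$ of functions holomorphic near $\overline{\mathbb D}$. With $d\mu=\pi^{-1}(1-|w|^2)^{-2}dA$, the Riesz representation theorem gives, for each bounded functional $\Lambda$ on $\AA_s$,
\begin{equation}\label{frame}
\int_{\mathbb D}|\Lambda(k_{s,w})|^2\,d\mu(w)=\|\Lambda\|^2/s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}: the case $\beta>\alpha-\frac12$]
Put $\gamma=2\alpha-1-\beta$, so that $0<\gamma<\beta$. Since $(\gamma+1)+(\beta+1)=2\alpha+1$,
\begin{equation}\label{prod}
U_{\gamma,w}h\cdot U_{\beta,w}\phi=U_{2\alpha,w}(h\phi).
\end{equation}
Consider $F=\sum\|z^n\|_{\AA_{2\alpha}}\xi_nz^n$. The variances of the coefficients of $F$ and of $\Gamma(2\alpha+1)^{1/2}G$ have ratios $1+O(1/n)$. By Kakutani's theorem the two laws are equivalent, so it suffices to treat $F$.

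For $f\in D_\beta$ define a densely defined operator $T_f$ from $\AA_\gamma$ to $D_\beta$ by
$$\la T_fh,\phi\ra=\la f,h\phi\ra,\qquad h\in\OO,\ \phi\in\AA_\beta .$$
Thus $T_fh=\sum h_nB^nf$, and the closure of the range of $T_f$ is $E_0(f)$. The operator is closable: $\AA_\gamma$ embeds continuously in $\AA_\beta$, so each coefficient of $T_fh$ is continuous in the $\AA_\gamma$ norm of $h$. Let $V_f$ be the partial isometry in the polar decomposition of the closure $\overline T_f$. Its range is $E_0(f)$.

The map $f\mapsto V_f$ is Borel for the strong operator topology. Indeed, the orthogonal projection onto the graph of $\overline T_f$ is obtained from the vectors $(z^n,B^nf)$ by the Gram--Schmidt process. One of its corners is $Z=\overline T_f(1+T_f^*\overline T_f)^{-1}$, and $V_f$ is the strong limit of $Z(Z^*Z+1/m)^{-1/2}$ as $m\to\infty$.

The operator $U_{2\alpha,w}=k_{\gamma,w}U_{\beta,w}$ is bounded on $\AA_\beta$, so we can define $f^w\in D_\beta$ by $\la f^w,\phi\ra=\la f,U_{2\alpha,w}\phi\ra$. By \eqref{prod},
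$$\la T_{f^w}h,\phi\ra=\la T_fU_{\gamma,w}h,U_{\beta,w}\phi\ra .$$
So $T_{f^w}$ differs from $T_f$ by unitary factors. By uniqueness of the polar decomposition, the same identity holds with $V$ in place of $T$. In particular
\begin{equation}\label{swap}
\la V_{f^w}k_{\gamma,w},1\ra=\la V_f1,k_{\beta,w}\ra .
\end{equation}

The variables $\la F,\phi\ra$, $\phi\in\OO$, form a circular complex Gaussian family. Its covariance is the inner product of $\AA_{2\alpha}$, which $U_{2\alpha,w}$ preserves. Hence $F^w$ has the same law as $F$, and \eqref{swap} gives
$$\EE|\la V_Fk_{\gamma,w},1\ra|^2=\EE|\la V_F1,k_{\beta,w}\ra|^2,\qquad w\in\mathbb D .$$
Integrate with respect to $\mu$ and apply \eqref{frame} to both sides. The functional $h\mapsto\la V_Fh,1\ra$ has norm $\|V_F^*1\|=\|P_F1\|$, where $P_F$ is the orthogonal projection of $D_\beta$ onto $E_0(F)$. We arrive at
\begin{equation}\label{mt}
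\EE\|P_F1\|^2=\frac\gamma\beta\,\EE\|V_F1\|^2\le\frac\gamma\beta<1 .
\end{equation}
Since $\|1\|=1$, the event $1\notin E_0(F)$ has positive probability. By the zero-one law $F$ is almost surely non-cyclic.
\end{proof}

\begin{remark}
There is equality in the first inequality of \eqref{mt}. Since $\gamma<\alpha-\frac12$, the series $F$ is almost surely cyclic in $D_\gamma$. So $\overline T_F$ is injective and $V_F$ is an isometry. With the present normalizations, for $\alpha-\frac12<\beta<2\alpha-1$,
$$\EE\,\dist(1,E_0(F))^2=\frac{2\beta+1-2\alpha}\beta .$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
The dichotomy holds in $c_0$, in $H^p$, in $D_\beta$ for $\beta\le0$ and in $\ell^2_A=H^2$ by Corollary \ref{c1}. For symmetric coefficients it holds in $\ell^p_A$, $p\ge2$, by Theorem \ref{t5}, since being a polynomial is a tail event.

If $\beta>0$, choose $\alpha$ with $(\beta+1)/2<\alpha<\beta+\frac12$. Theorem \ref{t3} then gives a symmetric counterexample in $D_\beta$. If $p<2$, Theorem \ref{t6} with independent fair signs gives a symmetric counterexample in $\ell^p_A$. If $p>2$, the dichotomy fails in $\ell^p_A$ by Theorems \ref{t7} and \ref{t1}.
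\end{proof}

The first half of Theorem \ref{t3} holds, with the same proof, for Rademacher, Steinhaus and real Gaussian variables. The second half uses the exact M\"obius invariance of the complex Gaussian law, and we have not proved it for these other distributions.

\end{document}
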